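\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\cA{\mathcal A}
\def\FF{\mathcal F}
\def\UU{\mathrm U}
\def\OO{\mathrm O}
\def\uu{\mathfrak u}
\def\spp{\mathfrak{sp}}
\def\eps{\varepsilon}
\def\qed{\hfill$\Box$}

\begin{document}

\title{\bf Superselection Sectors of Scalar Bilocal Fields\\
from a Single Norm Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakalov, Nikolov, Rehren and Todorov proved that the irreducible unitary
positive-energy representations of a scalar bilocal field all occur in
the Fock space of $N$ free fields, and are labeled by the irreducible
representations of $\UU(N)$ or $\OO(N)$. We give a short, self-contained
proof. One identity, obtained from a single commutator, yields both the
integrality of $N$ and the sharp unitarity bound, for complex and real
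fields alike. No Casimir operators, Verma modules or tensor product rules
are needed, and no classification of the representations of the gauge
group is assumed.
\end{abstract}

\noindent MSC 2020: 17B65, 22E65, 81R10, 81T05

\section{Introduction}

In a globally conformal invariant quantum field theory in $D$ dimensions,
the product of a scalar field of dimension $D-2$ with its conjugate gives
rise to a bilocal field $W(x_1,x_2)=W(x_2,x_1)^*$. In the basic case its
commutators close in the form
\begin{equation}\label{WW}
[W(x_1,x_2),W(x_3,x_4)]=\Delta_{2,3}\,W(x_1,x_4)
+\Delta_{1,4}\,W(x_3,x_2)+N\,\Delta_{12,34}.
\end{equation}
Here $\Delta^+_{i,j}$ is the massless two-point function,
$\Delta_{i,j}=\Delta^+_{i,j}-\Delta^+_{j,i}$,
$\Delta_{12,34}=\Delta^+_{1,4}\Delta^+_{2,3}-\Delta^+_{4,1}\Delta^+_{3,2}$,
and $N$ is a real parameter. When $N$ is a nonnegative integer,
$N$ complex massless free fields provide the solution
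\begin{equation}\label{free}
W(x_1,x_2)=\sum_{c=1}^N{:}\varphi^{c*}(x_1)\varphi^c(x_2){:}\,.
\end{equation}
Bakalov, Nikolov, Rehren and Todorov \cite{BNRT07} showed that every
irreducible unitary positive-energy representation of \eqref{WW} is
contained in \eqref{free}, and that these representations correspond
bijectively to the irreducible representations of $\UU(N)$. They obtained
the same result for the real bilocal field $V$, with $\OO(N)$ as gauge
group. This is a concrete instance of Doplicher--Roberts duality
\cite{DR90}. The purpose of the present paper is to simplify its proof.

The proof in \cite{BNRT07}, followed also in \cite{BNRT08,T12}, combines
three different arguments. Integrality of $N$ comes from interpolating the
norm of a determinant between free field values of $N$, as in
\cite{NST02}. The decisive bound on the Young diagrams of a ground state
comes from Casimir operators on Verma modules of finite rank subalgebras,
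together with the Littlewood--Richardson rule. The correspondence with the
gauge group comes from decomposing tensors and comparing the outcome with
the known lists of representations.

A second route goes through general Lie theory. One takes the finite rank
classification of unitary highest-weight modules \cite{EP81,J81,EHW83},
passes to infinite rank \cite{S90}, and applies the duality theorems of
Kashiwara--Vergne and Howe \cite{KV78,H89}. The finite rank classification
was given a more elementary proof in \cite{PPST23}, where the bound is
derived from the Dirac inequality and the
Parthasarathy--Ranga Rao--Varadarajan component of a tensor product.

We stay at infinite rank, because a ground state then leaves infinitely
many modes empty. We move two columns of its Young diagrams into empty
modes, create one more pair of particles there, and antisymmetrize. If the
columns have heights $p$ and $q$, one commutator shows that the result has
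squared norm $N-p-q$ times a positive number. This is the sharp bound.
The same identity with $q=0$ forces $N$ to be an integer.

This use of empty modes (Subsect.~\ref{bounds}) is the contribution of the
paper. The other ideas are borrowed, although we prove everything we use
from them. Subsect.~\ref{ground} contains standard preliminaries, as in
\cite{BNRT07}. The determinant that tests integrality is that of
\cite{NST02}. Positivity of antisymmetrized states is familiar from the
analysis of statistics in \cite{DHR71}, and our cofactor calculation is of
the classical Capelli type. The ground states in Fock space are those of
\cite{KV78}. Deducing the duality from Weyl's first fundamental theorem
\cite{W39} is Howe's method \cite{H89}. We prove Weyl's theorem in one
paragraph by Gaussian averaging. We recall an argument of this kind for
$\OO(N)$ from \cite{KMW24}, and claim no novelty for it.

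\section{Classification: the complex case}\label{complex}

\subsection{Statement of the results}

Smearing $W$ with an eigenbasis of the one-particle conformal Hamiltonian
turns \eqref{WW} into the relations of $\uu(\infty,\infty)$. The generators
are $X_{ij}$, $X^*_{ij}$ and $E^\pm_{ij}=(E^\pm_{ji})^*$, where the
\emph{modes} $i,j$ run over the positive integers. In terms of
$e^\pm_{ij}=E^\pm_{ij}-\frac N2\delta_{ij}$, the nonzero commutators are,
up to adjoints,
\begin{gather}
[e^\pm_{ij},e^\pm_{kl}]=\delta_{jk}e^\pm_{il}-\delta_{il}e^\pm_{kj},\quad
[e^-_{ij},X^*_{kl}]=\delta_{jk}X^*_{il},\quad
[e^+_{ij},X^*_{kl}]=\delta_{jl}X^*_{ki},\label{ee}\\
[X_{ij},X^*_{kl}]=N\delta_{ik}\delta_{jl}
+\delta_{jl}\,e^-_{ki}+\delta_{ik}\,e^+_{lj}.\label{XX}
\end{gather}
Let $\cA$ be the unital associative algebra with these generators and
relations. The conformal Hamiltonian and the charge are
\begin{equation}\label{HQ}
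H_{\rm c}=\sum_i\eps_i\,(e^+_{ii}+e^-_{ii}),\qquad
Q=\sum_i(e^+_{ii}-e^-_{ii}),
\end{equation}
where $\eps_1\le\eps_2\le\cdots$ are positive integers, each occurring
finitely often.

We keep the conventions of \cite{BNRT07}. An operator such as \eqref{HQ}
is \emph{well defined} if its series converges on the vectors of the
representation. A unitary representation has \emph{positive energy} if the
Hamiltonian is well defined, diagonalizable and bounded below, with
finite-dimensional eigenspaces. We work on the algebraic sum of these
eigenspaces. The \emph{lowering operators} are all $X_{ij}$ and the
$e^\pm_{ij}$ with $i<j$. A \emph{ground state} of weight $m=(m^+,m^-)$ is
a nonzero vector $v$ with
\begin{equation}\label{gs}
X_{ij}v=0,\qquad e^\pm_{ij}v=0\quad(i<j),\qquad e^\pm_{ii}v=m^\pm_iv.
\end{equation}

\medskip\noindent
{\bf Theorem 1} \cite{BNRT07}{\bf.} {\it
{\rm(i)} Suppose that \eqref{ee}, \eqref{XX} have an irreducible unitary
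representation of positive energy for $H_{\rm c}$, on which $Q$ is well
defined. Then $N$ is a nonnegative integer, and the representation is
equivalent to a subrepresentation of the Fock space of $N$ complex free
fields.

{\rm(ii)} In this Fock space, the ground states belonging to one
equivalence class of irreducible representations span an irreducible
representation of\/ $\UU(N)$. The resulting map from classes occurring in
the Fock space to classes of irreducible representations of\/ $\UU(N)$ is
a bijection.}

\medskip
For $N=0$ the Fock space is $\CC$ and the group is trivial.

The companion result of \cite{BNRT07} allows Hamiltonians
$H=\sum_i\eps_i(E^+_{ii}+E^-_{ii}-g_i)$ with real $g_i$ and real, finitely
degenerate $0<\eps_1\le\eps_2\le\cdots$. For these we include in positive
energy that $H$ has a lowest eigenvalue, which is how the condition is
used there. Put $D_n=\det(X_{ij})_{i,j=1}^n$.

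\medskip\noindent
{\bf Theorem 2} \cite{BNRT07}{\bf.} {\it
Let an irreducible unitary representation of\/ $\uu(\infty,\infty)$ have
positive energy for $H$ and well-defined $Q$. If $D_N\ne0$ and $D_{N+1}=0$
on it, for a positive integer $N$, then $H_{\rm c}$ is well defined for
this $N$, and $H-H_{\rm c}$ is a constant.}

\medskip
We prove Theorem 1(i) in Subsect.~\ref{ground}--\ref{fock}, Theorem 1(ii)
in Subsect.~\ref{gauge}, and Theorem 2 in Subsect.~\ref{detrel}.

\subsection{The ground state and its empty modes}\label{ground}

Take a representation as in Theorem 1(i). By irreducibility it is
generated by any eigenvector of $H_{\rm c}$. The energies therefore differ
by integers, and there is a lowest one. Diagonalize the $e^\pm_{ii}$ in the
lowest eigenspace, and choose a unit eigenvector $v$ whose weight is
lexicographically largest. A lowering operator either decreases the
energy, or preserves it and increases the weight. So $v$ is a ground
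state.

For $i<j$, the usual $\mathfrak{su}(2)$ recursion
\[
\|(e^\pm_{ji})^nv\|^2=n\,(m^\pm_i-m^\pm_j-n+1)\,\|(e^\pm_{ji})^{n-1}v\|^2
\]
makes $m^\pm_i-m^\pm_j$ a nonnegative integer. Convergence of both series
\eqref{HQ} on $v$ gives $m^\pm_i\to0$. Thus $m^+$ and $m^-$ are the row
lengths of two Young diagrams. Denote their column heights by
$r^\pm=r^\pm_1\ge r^\pm_2\ge\cdots$. The modes beyond $r^\pm$ are
\emph{empty}, in the sense that
\begin{equation}\label{empty}
e^\pm_{ki}\,v=0\qquad\text{for all $k$ and all $i>r^\pm$}.
\end{equation}
For $k\le i$ this is \eqref{gs}, and for $k>i$ it is the recursion with
$n=1$.

Given $A\in\cA$, commute the lowering operators to the right and their
adjoints to the left. Between ground states only a polynomial in the
$e^\pm_{ii}$ survives. Hence, for any two ground states $f,f'$ in a
unitary representation,
\begin{equation}\label{state}
\langle f',Af\rangle=\omega_m(A)\,\langle f',f\rangle,
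\end{equation}
where $\omega_m(A)$ depends only on $A$ and the weight $m$ of $f$. In
particular, unit ground states of the same weight generate unitarily
equivalent representations.

\subsection{Unitarity bounds from cofactors}\label{bounds}

\noindent
{\bf Lemma 1.} {\it Let $I,J$ be finite sets of modes. Let $v_{ij}$
$(i\in I,\ j\in J)$ be vectors annihilated by every $X_{kl}$ with
$k\in I$, $l\in J$, and suppose that
\begin{equation}\label{hyp}
\sum_{k\in I}e^-_{ki}\,v_{kj}=-p\,v_{ij},\qquad
\sum_{l\in J}e^+_{lj}\,v_{il}=-q\,v_{ij}.
\end{equation}
Then $w=\sum_{i,j}X^*_{ij}v_{ij}$ satisfies}
\begin{equation}\label{norm}
\|w\|^2=(N-p-q)\sum_{i,j}\|v_{ij}\|^2.
\end{equation}

\noindent{\it Proof.}
By \eqref{XX} and \eqref{hyp}, $X_{ij}w=(N-p-q)v_{ij}$. Take the scalar
product with $v_{ij}$ and sum. \qed

\medskip
Solutions of \eqref{hyp} are supplied by cofactors. Write $e$ for either
$e^+$ or $e^-$. Let $Z$ be a $(p+1)\times p$ matrix of commuting
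operators, with rows indexed by $I$, such that
$[e_{ki},Z_{l\nu}]=\delta_{il}Z_{k\nu}$ for $i,k,l\in I$. Define its
cofactors by appending a column: $\det(Z\,|\,t)=\sum_{i\in I}t_iC_i$. If
$p=0$, the only cofactor is $1$.

Since $C_i$ omits row $i$, we have $[e_{ii},C_i]=0$. For $k\ne i$, the
commutator $[e_{ki},C_k]$ is $C_k$ with row $i$ overwritten by row $k$.
This equals $-C_i$: overwrite row $i$ of $Z$ by row $k$, take $t_i=t_k=1$
and the other entries of $t$ zero, and $(Z\,|\,t)$ has two equal rows.
Therefore
\begin{equation}\label{cof}
\sum_{k\in I}[e_{ki},C_k]=-p\,C_i .
\end{equation}

\medskip\noindent
{\bf Integrality of $N$.}
Fix $n_0\ge r^+,r^-$, and put
\[
w_0=v,\qquad w_n=\det(X^*_{i\nu})_{n_0<i,\nu\le n_0+n}\;v .
\]
Let $j=n_0+n+1$, $I=\{n_0+1,\dots,j\}$ and $J=\{j\}$. Let $C_i$ be the
cofactors of $(X^*_{i\nu})_{i\in I,\;n_0<\nu<j}$, and set $v_{ij}=C_iv$.

Every $e^+_{lj}$ commutes with the entries of this matrix and annihilates
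$v$. Commuting $X_{kj}$ past an entry produces only such operators. So
$e^+_{jj}$ and all $X_{kj}$ annihilate $v_{ij}$. Together with \eqref{cof}
and \eqref{empty}, this gives the hypotheses of Lemma 1 with
$(p,q)=(n,0)$, and hence
\[
\|w_{n+1}\|^2=(N-n)\sum_{i\in I}\|C_iv\|^2,\qquad\text{where } C_jv=w_n .
\]
If $N$ were not a nonnegative integer, induction would give $w_n\neq0$ and
$N>n$ for every $n$, which is absurd.

\medskip\noindent
{\bf The bound on the columns.}
Now let $I$ and $J$ consist of $r^-+1$ and $r^++1$ modes beyond $n_0$,
respectively. Let $C_i$ and $C'_j$ be the cofactors of
\[
(e^-_{i\nu})_{i\in I,\;\nu\le r^-}\qquad\text{and}\qquad
(e^+_{j\nu})_{j\in J,\;\nu\le r^+}.
\]
No row index is a column index, so the entries commute and \eqref{cof}
applies to both matrices. Put $v_{ij}=C_iC'_jv$. Every $X_{kl}$
annihilates these vectors, because the $e^\pm$ preserve the common kernel
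of the $X$'s. By \eqref{cof} and \eqref{empty}, they satisfy \eqref{hyp}
with $(p,q)=(r^-,r^+)$. Once we know that $v_{ij}\ne0$, Lemma 1 gives
\begin{equation}\label{bound}
r^++r^-\le N.
\end{equation}

The reordering that led to \eqref{state} computes $\|v_{ij}\|$ using only
the $e^\pm$. We may therefore test nonvanishing in any unitary
representation of these operators, on any nonzero vector obeying the last
two conditions of \eqref{gs}. For one sign, let the $e_{kl}$ act as matrix
units on orthonormal vectors $\xi_1,\xi_2,\dots$, and as derivations on
tensors. Take the vector
\begin{equation}\label{model}
(\xi_1\wedge\dots\wedge\xi_{r_1})\otimes
(\xi_1\wedge\dots\wedge\xi_{r_2})\otimes\cdots,
\end{equation}
with one factor for each column. Each monomial of $C_i$ replaces one copy
each of $\xi_1,\dots,\xi_{r_1}$ by the $\xi_k$, $k\in I\setminus\{i\}$.
The terms in which all replacements occur in the first factor change that
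factor into $\pm r_1!\bigwedge_{k\in I\setminus\{i\}}\xi_k$. All other
terms are orthogonal to these, so the result is nonzero. Taking the tensor
product of the models for the two signs, we get $v_{ij}\ne0$. This proves
\eqref{bound}.

\subsection{Fock space representations}\label{fock}

Identify the Fock space $\FF$ with the polynomials in row vectors
$a_i,b_i\in\CC^N$ $(i\ge1)$. The creation operators are the
multiplications by the variables $a_i^c,b_i^c$, and their adjoints are the
partial derivatives. With the bilinear dot product, the modes of
\eqref{free} are
\begin{equation}\label{osc}
X^*_{ij}=b_i\cdot a_j,\quad X_{ij}=\partial_{b_i}\cdot\partial_{a_j},\quad
e^+_{ij}=a_i\cdot\partial_{a_j},\quad e^-_{ij}=b_i\cdot\partial_{b_j}.
\end{equation}
For two diagrams obeying \eqref{bound}, put
\begin{equation}\label{Phi}
\Phi_m=\prod_k\det\bigl(a_i^c\bigr)_{i,c\le r^+_k}\;
\prod_k\det\bigl(b_i^{N+1-c}\bigr)_{i,c\le r^-_k}.
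\end{equation}
This polynomial has weight $m$. The derivations $e^\pm_{ij}$ with $i<j$
annihilate each factor. By \eqref{bound}, no upper index occurs on both an
$a$ and a $b$, so $X_{ij}\Phi_m=0$. Thus $\Phi_m$ is a ground state. By
\eqref{state}, the given representation $\cA v$ is equivalent to
$\cA\Phi_m\subset\FF$. Theorem 1(i) is proved.

\subsection{Representations of the gauge group}\label{gauge}

For a complex $N\times N$ matrix $x$, let
$(\Gamma(x)f)(a,b)=f(ax,b\bar x)$. Then $\Gamma(xy)=\Gamma(x)\Gamma(y)$.
The restriction of $\Gamma$ to $\UU(N)$ is the gauge action. It is unitary
and commutes with \eqref{osc}.

\medskip\noindent
{\bf Lemma 2} (Weyl, Howe){\bf.} {\it A gauge invariant polynomial in the
creation and annihilation operators is a polynomial in the operators
\eqref{osc}.}

\medskip\noindent{\it Proof.}
We first show that invariant elements of $\FF$ are polynomials in the
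$a_i\cdot b_j$. Let $P$ be the finite-dimensional space of invariants of
degree at most $n$ in the first $n$ modes. For $f\in P$ put
$Rf=\EE\,\Gamma(x)f$, where $x$ has independent standard complex Gaussian
entries. The only nonzero contractions are
$\EE\,(a_ix)^c(b_j\bar x)^d=\delta^{cd}\,a_i\cdot b_j$. By Wick's formula
$Rf$ is a polynomial in the $a_i\cdot b_j$, and in particular $Rf\in P$.
Almost surely $x=tg$ with $t$ positive definite and $g$ unitary, and then
$\Gamma(x)f=\Gamma(t)f$. The operator $\Gamma(t)$ is positive definite:
after unitarily diagonalizing $t$, it multiplies each monomial by a
positive number. Hence $\langle f,Rf\rangle>0$ for $f\ne0$. So
$R:P\to P$ is injective, therefore surjective, and the claim follows.

Now write an invariant operator in normal order, and regard the
derivatives as commuting variables. This gives an invariant polynomial in
the vectors $a_i,\partial_{b_i}$, which transform by $g$, and
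$b_i,\partial_{a_i}$, which transform by $\bar g$. By the claim, its part
of top degree is a polynomial in the dot products \eqref{osc}. Subtract
the same polynomial in the operators \eqref{osc}, taken in any order. The
remainder is invariant and of lower degree, so induction applies. \qed

\medskip
We next decompose $\FF$. Every nonzero $\cA$-invariant subspace is spanned
by weight vectors, and contains a ground state: take a weight vector
minimizing the eigenvalue of $\sum_i i\,(e^+_{ii}+e^-_{ii})$. By
\eqref{state}, orthogonal ground states generate orthogonal subspaces.
Consequently, if $f$ is a ground state of weight $m$, the only ground
states in $\cA f$ are the multiples of $f$. So $\cA f$ is an irreducible
representation $L_m$, whose class determines and is determined by $m$.
The sum of all the $\cA f$ is $\FF$, since weight spaces are finite
dimensional and the orthogonal complement of the sum contains no ground
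state. Thus
\begin{equation}\label{dec}
\FF\cong\bigoplus_m L_m\otimes M_m,
\end{equation}
where $M_m$ is the span of the ground states of weight $m$, the sum runs
over $M_m\ne0$, and the gauge group acts on the second factors.

Let $T:M_m\to M_{m'}$ be a gauge intertwiner, and let $(f_\sigma)$ be an
orthonormal basis of $M_m$. Regarding polynomials as multiplication
operators, put
\[
A_T=\sum_\sigma(Tf_\sigma)\,f_\sigma^{\,*}.
\]
This operator does not depend on the basis, so it is gauge invariant. The
elements of $M_m$ are homogeneous of one degree. For $f\in M_m$, therefore,
$f_\sigma^{\,*}f$ is the constant $\langle f_\sigma,f\rangle$, and
$A_Tf=Tf$. By Lemma 2, $A_T$ represents an element of $\cA$, and
\eqref{state} gives
\[
\langle f',Tf\rangle=\omega_m(A_T)\,\langle f',f\rangle
\qquad(f\in M_m,\ f'\in M_{m'}).
\]
So $T$ is scalar if $m=m'$, and zero otherwise. The unitary
representations $M_m$ are thus irreducible and pairwise inequivalent.

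Finally, $\FF$ contains every tensor product of copies of $\CC^N$ and its
conjugate, as a space of multilinear polynomials. The matrix coefficients
of these products span all polynomials in the entries of $g$ and $\bar g$,
which are dense in $C(\UU(N))$ by the Stone--Weierstrass theorem. By Schur
orthogonality every irreducible representation of $\UU(N)$ occurs in
$\FF$, and by \eqref{dec} it is one of the $M_m$. Theorem 1(ii) is proved.

\medskip\noindent
{\bf Remark.} The correspondence can be read off from \eqref{Phi}. The
polynomial $\Phi_m$ is a highest-weight vector for $\UU(N)$, of weight
$(m^+_1,\dots,m^+_{r^+},0,\dots,0,-m^-_{r^-},\dots,-m^-_1)$.

\subsection{The determinant relations}\label{detrel}

Under the hypotheses of Theorem 2, choose $v$ in the lowest eigenspace of
$H$ as in Subsect.~\ref{ground}. The eigenvalues $h^\pm_i$ of $E^\pm_{ii}$
on $v$ are again nonincreasing, with integer steps. Since
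$h^+_i+h^-_i=\|X^*_{ii}v\|^2\ge0$, both sequences are eventually constant.
Convergence of $Q$ gives them a common limit, which we call $N'/2$.

If the $e^\pm_{ij}$ are defined with $N'$ in place of $N$, the weight of
$v$ is a pair of Young diagrams. This is all that Subsect.~\ref{bounds}
and \ref{fock} require, so the representation lies in the Fock space of
$N'$ fields. There $D_n^*$ is multiplication by
$\det(b_i\cdot a_j)_{i,j\le n}$, a polynomial that is nonzero exactly when
$n\le N'$. Hence $N'=N$, and $H_{\rm c}$ is well defined. The difference
$H-H_{\rm c}$ commutes with $\cA$ and has the cyclic vector $v$ as an
eigenvector, so it is constant. Theorem 2 is proved.

\section{Classification: the real case}

The modes of the real bilocal field $V$ span $\spp(\infty,\RR)$. They are
$X_{ij}=X_{ji}$, their adjoints, and one family
$E_{ij}=E_{ji}^*=e_{ij}+\frac N2\delta_{ij}$. The $e_{ij}$ obey the first
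relation of \eqref{ee}, the $X$'s commute, and
\begin{align*}
[e_{ij},X^*_{kl}]&=\delta_{jk}X^*_{il}+\delta_{jl}X^*_{ki},\\
[X_{ij},X^*_{kl}]&=\delta_{jl}E_{ki}+\delta_{ik}E_{lj}
+\delta_{jk}E_{li}+\delta_{il}E_{kj}.
\end{align*}
The Hamiltonians are $H_{\rm c}=\sum_i\eps_ie_{ii}$ and
$H=\sum_i\eps_i(E_{ii}-g_i)$.

\medskip\noindent
{\bf Theorem 3} \cite{BNRT07}{\bf.} {\it Theorems 1 and 2 remain true for
$\spp(\infty,\RR)$, with $N$ real free fields, gauge group $\OO(N)$, and
no hypothesis on a charge.}

\medskip\noindent{\it Proof.}
Subsect.~\ref{ground} gives a ground state $v$ whose weight is one Young
diagram, with column heights $r_1\ge r_2\ge\cdots\ge0$. Formulas
\eqref{empty} and \eqref{state} hold as before.

Split the modes beyond $r_1$ into two infinite sets $S^-$ and $S^+$. The
$X_{ij}$ with $i\in S^-$, $j\in S^+$, their adjoints, and the operators
$e^\pm_{ij}:=e_{ij}$ with $i,j\in S^\pm$ satisfy \eqref{ee} and
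\eqref{XX}, with the same $N$. For them $v$ is a ground state of weight
zero. By Subsect.~\ref{bounds}, $N$ is a nonnegative integer.

Choose $I\subset S^-$ and $J\subset S^+$ of sizes $r_1+1$ and $r_2+1$. Let
$C_i$ and $C'_j$ be the cofactors of $(e_{i\nu})_{i\in I,\,\nu\le r_1}$
and $(e_{j\nu})_{j\in J,\,\nu\le r_2}$. All these entries commute, the
$e^-$ commute with the $C'_j$, and the $e^+$ commute with the $C_i$. So
Lemma 1 again applies to $v_{ij}=C_iC'_jv$, now with $(p,q)=(r_1,r_2)$. In
the model \eqref{model}, consider the terms that put all modes of
$I\setminus\{i\}$ into the first factor and all modes of $J\setminus\{j\}$
into the second. They add up to $\pm r_1!\,r_2!$ times a basis tensor, and
the other terms are orthogonal to it. Hence $v_{ij}\ne0$ and
\begin{equation}\label{rbound}
r_1+r_2\le N.
\end{equation}

The Fock space consists of the polynomials in the $a_i$, with
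$X_{ij}=\partial_{a_i}\cdot\partial_{a_j}$ and
$e_{ij}=a_i\cdot\partial_{a_j}$. Write $c'=N+1-c$. For $c<c'$ put
$y_i^c=(a_i^c+\mathrm{i}\,a_i^{c'})/\sqrt2$ and
$y_i^{c'}=(a_i^c-\mathrm{i}\,a_i^{c'})/\sqrt2$, and for $c=c'$ put
$y_i^c=a_i^c$. Then
\[
X_{ij}=\sum_{c=1}^N\frac{\partial^2}{\partial y_i^c\,\partial y_j^{c'}},
\qquad e_{ij}=\sum_{c=1}^Ny_i^c\frac{\partial}{\partial y_j^c}.
\]
The polynomial $\Phi_m=\prod_k\det(y_i^c)_{i,c\le r_k}$ has weight $m$ and
is annihilated by the $e_{ij}$ with $i<j$. Expand $X_{ij}\Phi_m$ by the
Leibniz rule. A nonzero term with the two derivatives on different factors
would need $N+1=c+c'\le r_1+r_2$, contrary to \eqref{rbound}. The terms
with both derivatives on one determinant change sign under
$c\leftrightarrow c'$, so their sum is zero. Thus $\Phi_m$ is a ground
state, which proves the analog of Theorem 1(i).

Subsect.~\ref{gauge} applies with $(\Gamma(x)f)(a)=f(ax)$ and real
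matrices $x$. In Lemma 2 the Gaussian entries are now real, the
contractions are $\delta^{cd}a_i\cdot a_j$, and the polar decomposition
and diagonalization use orthogonal matrices. The rest of that subsection
is unchanged, and gives the analog of Theorem 1(ii).

Subsect.~\ref{detrel} applies with $\|X_{ii}^*v\|^2=4h_i$ and
$D_n^*=\det(a_i\cdot a_j)_{i,j\le n}$, and gives the analog of Theorem 2.
\qed

\section{Concluding remarks}

Beyond the $\mathfrak{su}(2)$ recursion, every restriction that unitarity
places on $N$ and on the ground state has come from the identity
\eqref{norm}. The two bounds \eqref{bound} and \eqref{rbound} express the
same fact: two columns that can be joined by an operator $X^*_{ij}$ have
total height at most $N$. The infinite supply of empty modes is essential.
At finite rank there are also continuous families of unitary
highest-weight modules \cite{EHW83}, and our argument does not classify
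those.

The proof of part (i) uses only the commutation relations and linear
algebra. Part (ii) adds Wick's formula, the Stone--Weierstrass theorem and
Schur orthogonality. Since the weights of the gauge group play no role in
the proof, the disconnectedness of $\OO(N)$ needs no separate treatment.

\begin{thebibliography}{99}

\bibitem{BNRT07} B. Bakalov, N.M. Nikolov, K.-H. Rehren, I. Todorov,
Unitary positive-energy representations of scalar bilocal quantum fields,
{\it Commun. Math. Phys.} {\bf 271} (2007) 223--246; math-ph/0604069.

\bibitem{BNRT08} B. Bakalov, N.M. Nikolov, K.-H. Rehren, I. Todorov,
Infinite dimensional Lie algebras in 4D conformal quantum field theory,
{\it J. Phys. A} {\bf 41} (2008) 194002; arXiv:0711.0627.

\bibitem{DHR71} S. Doplicher, R. Haag, J.E. Roberts, Local observables and
particle statistics I, {\it Commun. Math. Phys.} {\bf 23} (1971) 199--230.

\bibitem{DR90} S. Doplicher, J.E. Roberts, Why there is a field algebra
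with a compact gauge group describing the superselection structure in
particle physics, {\it Commun. Math. Phys.} {\bf 131} (1990) 51--107.

\bibitem{EHW83} T. Enright, R. Howe, N. Wallach, A classification of
unitary highest weight modules, in: {\it Representation Theory of
Reductive Groups}, Progr. Math. {\bf 40}, Birkh\"auser, 1983, 97--143.

\bibitem{EP81} T. Enright, R. Parthasarathy, A proof of a conjecture of
Kashiwara and Vergne, in: Lecture Notes in Math. {\bf 880}, Springer,
1981, 74--90.

\bibitem{H89} R. Howe, Remarks on classical invariant theory,
{\it Trans. Amer. Math. Soc.} {\bf 313} (1989) 539--570.

\bibitem{J81} H.P. Jakobsen, The last possible place of unitarity for
certain highest weight modules, {\it Math. Ann.} {\bf 256} (1981)
439--447.

\bibitem{KV78} M. Kashiwara, M. Vergne, On the Segal--Shale--Weil
representations and harmonic polynomials, {\it Invent. Math.} {\bf 44}
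(1978) 1--47.

\bibitem{KMW24} D. Kunisky, C. Moore, A.S. Wein, Tensor cumulants for
statistical inference on invariant distributions, arXiv:2404.18735.

\bibitem{NST02} N.M. Nikolov, Ya.S. Stanev, I.T. Todorov, Four-dimensional
conformal field theory models with rational correlation functions,
{\it J. Phys. A} {\bf 35} (2002) 2985--3007.

\bibitem{PPST23} P. Pand\v zi\'c, A. Prli\'c, V. Sou\v cek, V. Tu\v cek,
On the classification of unitary highest weight modules,
arXiv:2305.15892.

\bibitem{S90} M.U. Schmidt, Lowest weight representations of some infinite
dimensional groups on Fock spaces, {\it Acta Appl. Math.} {\bf 18} (1990)
59--84.

\bibitem{T12} I. Todorov, Conformal field theories with infinitely many
conservation laws, arXiv:1207.3661.

\bibitem{W39} H. Weyl, {\it The Classical Groups}, Princeton University
Press, 1939.

\end{thebibliography}

\end{document}
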